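\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\def\E{\mathsf{E}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\one{\mathbf{1}}
\def\ra{\rho_{\mathrm a}}
\def\qa{q_{\mathrm a}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\MSE}{MSE}

\begin{document}
\title{The Sharp Computational Threshold of Attributed Graph Alignment with Vanishing Edge Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In attributed graph alignment, two graphs on $n$ users have correlated edges and correlated user attributes under a hidden vertex correspondence. Wang, Wang and Wang showed that enough attribute information makes the correspondence recoverable in polynomial time even when the edge correlation $\rho$ vanishes. We determine how much is enough. Let $K$ be one plus the $\chi^2$-information between the two attributes of a user. Under regularity conditions on the attributes, the threshold is $\rho^2K=1/e$, in both sparse and dense graphs. Above it, we recover the correspondence exactly in time $O(n^3\log n)$. At or below it, no low-degree polynomial improves asymptotically on the trivial mean squared error. When $\rho$ is polynomially small, this holds up to degree $n^{\Omega(1)}$. For $m$ binary attributes with correlation $\ra$, the threshold reads $\rho^2(1+\ra^2)^m=1/e$. For seeded alignment of dense graphs, it puts the critical number of seeds at $\rho^{-2}(2\log(1/\rho)-1+o(1))$.
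\end{abstract}

\section{Introduction}

\emph{\textbf{Graph alignment without attributes.}}
In the correlated Erd\H os--R\'enyi model \cite{PG}, two graphs $G_1$ and $G_2$ on $[n]$ are linked by a hidden uniform permutation $\Pi^*$. Independently for each pair $\{i,j\}$, the indicators of $\{i,j\}\in G_1$ and $\{\Pi^*(i),\Pi^*(j)\}\in G_2$ are Bernoulli$(q)$ with correlation $\rho>0$. We take $q\le 1/2$ and write $d=nq$. With unlimited computation, $\Pi^*$ can be recovered once $\min\{n\rho^2,d\rho\}\ge C\log n$ \cite{WXY}. Efficient algorithms ask for much more. Tree counting succeeds when $\rho^2$ exceeds Otter's constant $0.338\ldots$ \cite{MWXY,GMS}, and any constant $\rho$ suffices when $d=n^{\Omega(1)}$ \cite{DL}. Recovery is conjectured to be hard when $\rho<1/\mathrm{polylog}(n)$; see \cite{WWW,DDL}.

\emph{\textbf{Graph alignment with attributes.}}
Now give vertex $i$ of $G_1$ an attribute $X_i$, and vertex $k$ of $G_2$ an attribute $Y_k$. The pairs $(X_i,Y_{\Pi^*(i)})$ are independent of each other and of the edges. They follow a law $P$ on a finite set, which may depend on $n$. Let $Q$ be the product of the marginals of $P$, and put
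\[
\ell(x,y)=\frac{P(x,y)}{Q(x,y)},\qquad K=\E_Q[\ell^2].
\]
If the attribute is a noiseless label with $r$ possible values, then $K=r$. In the attributed Erd\H os--R\'enyi model of Zhang et al.\ \cite{ZWWW}, $X$ and $Y$ consist of $m$ independent pairs of Bernoulli$(\qa)$ bits with correlation $\ra$, and $K=(1+\ra^2)^m$. Taking $(\qa,\ra)=(q,\rho)$ gives alignment with $m$ seeds.

\emph{\textbf{Sufficient conditions in prior work.}}
Statistical limits are studied in \cite{ZWWW} for binary attributes and in \cite{YG,HTY} for Gaussian ones. Efficient algorithms appear in \cite{WZWW,HTY}. Our starting point is the work of Wang, Wang and Wang \cite{WWW}. They count trees of depth two and reach $\rho=n^{-\Theta(1)}$, provided, among other conditions, that $m\ra^2\rho^2\ge n^{\Omega(1)}$. This leaves the question of where efficient recovery actually stops.

\emph{\textbf{Our results.}}
We locate the transition at $\rho^2K=1/e$. Theorem~\ref{thm:upper} gives exact recovery above this value. Theorem~\ref{thm:lower} shows that at or below it, low-degree polynomials, and more generally all statistics built from small subgraphs, recover essentially nothing. Corollaries~\ref{cor:er} and~\ref{cor:seed} treat binary attributes and seeds. In the range of Corollary~\ref{cor:er}, the threshold exceeds the statistical limit by a polynomial factor.
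\begin{itemize}
\item For weakly correlated binary attributes, the requirement $m\ra^2\ge n^{\Omega(1)}/\rho^2$ of \cite{WWW} drops to $m\ra^2\approx2\log(1/\rho)$. The running time has a fixed exponent, and there is a matching lower bound. Our result does not contain theirs: they also handle very rare attributes, for which our condition \eqref{eq:c3} fails.
\item The lower bounds of Ding, Du and Li \cite{DDL} concern detection without attributes. Li \cite{Li} transfers such bounds to recovery under a low-degree conjecture. That route is unavailable here, because informative attributes by themselves make detection easy. We bound the estimation error directly, and the bound also covers the case without attributes.
\item Mossel and Xu \cite{MX} study seeded alignment at constant correlation. At vanishing correlation in dense graphs, we find the critical number of seeds up to an additive $o(\rho^{-2})$.
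\end{itemize}
Theorem~\ref{thm:lower} is unconditional, but it concerns a restricted class of estimators. It is evidence of hardness for all polynomial-time algorithms, not a proof of it. General forms of the low-degree conjecture are known to fail \cite{Mao}.

\emph{\textbf{Why is the threshold $1/e$?}}
Take $\Pi^*$ to be the identity, and let $A,B$ be the standardized adjacency matrices. Give a matrix $S$ of similarity scores the signal-to-noise ratio $x=\rho^2(\tr S)^2/\|S\|_F^2$. If $S$ does not depend on the edges at $i$ and $k$, then $(ASB)_{ik}$ is nearly Gaussian, and its mean moves by $\sqrt x$ standard deviations when $i=k$. Multiplying the likelihood ratio of this shift by $\ell(X_i,Y_k)$ gives new scores, with ratio $\rho^2Ke^x$. The iteration $x\mapsto\lambda e^x$ diverges from $0$ exactly when $\lambda>1/e$.

The same recursion governs message passing for hidden cliques and submatrices, as found by Deshpande and Montanari \cite{DM} and by Hajek, Wu and Xu \cite{HWX}. Sohn and Wein \cite{SW} proved that it gives the low-degree threshold for the planted submatrix. Alignment differs in two ways. First, the $n^4$ products $A_{ij}B_{kl}$ come from only about $n^2$ random variables, and the two graphs cannot be split into corresponding parts without knowing $\Pi^*$. We show that the resulting dependence is negligible as $\rho\to0$. Second, the hidden object is a permutation, so its coordinates are dependent. Our lower bound borrows the use of Bessel's inequality from \cite{SW}, and the use of nearly orthogonal invariant polynomials from \cite{CGGV}. The new step is a change of coefficients that removes the detection signal exactly. What remains is a small perturbation of the identity operator.

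\emph{\textbf{More details on the model.}}
The matrices $A$ and $B$ have zero diagonal and off-diagonal entries $(\one_{\mathrm{edge}}-q)/\sqrt{q(1-q)}$. These entries are at most $q^{-1/2}$ in absolute value. A correlated pair of entries can be generated by drawing either one first. The other is then a copy with probability $\rho$ and an independent draw otherwise. For $X,Y$ drawn from the marginals of $P$, set
\[
\kappa_1(x)=\E\,\ell(x,Y)^2,\qquad \kappa_2(y)=\E\,\ell(X,y)^2 .
\]
Both have mean $K$. Let $\sigma$ be the maximal correlation between a function of $X$ and a function of $Y$ under $P$. For $0<\lambda\le1/e$, let $T(\lambda)=\sum_{f\ge1}f^{f-1}\lambda^f/f!\le1$. This is the smallest solution of $x=\lambda e^x$. Logarithms are natural, and $C$ is a constant that may change from line to line.

\section{Main Results and Proposed Algorithms}

\subsection{The two sides of the threshold}

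\begin{thm}[Exact recovery]\label{thm:upper}
Fix $\lambda>1/e$. Suppose that for some $N=N_n\ge\log n$, with $\Lambda=N^{-100}\min\{n,d\sqrt K\}$,
\begin{gather}
K\ge N^{100},\label{eq:c1}\\
P\big(\max\{\kappa_1(X),\kappa_2(Y)\}>NK\big)=o(1/n),\label{eq:c2}\\
\E_Q\big[\ell^2\one\{\ell>\Lambda\}\big]=o(K).\label{eq:c3}
\end{gather}
If $\rho^2K\ge\lambda$, then a randomized algorithm that knows the model outputs $\Pi^*$ with probability $1-o(1)$. It uses $O(n^2)$ evaluations of $\ell,\kappa_1,\kappa_2$ and $O(n^3\log n)$ further arithmetic operations.
\end{thm}

Call an estimator $\Phi\in\mathbb R^{n\times n}$ \emph{$D$-local} if each entry is a sum of functions, each depending only on the attributes of, and the edges among, some $D$ vertices of $G_1$ and some $D$ vertices of $G_2$. The functions are otherwise arbitrary. This class contains all polynomials of degree at most $D/2$ in the edge and attribute indicators. Write
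\[
\MSE(\Phi)=\E\sum_{i,k}\big(\Phi_{ik}-\one\{k=\Pi^*(i)\}\big)^2 .
\]
The estimator $\Phi=0$ has error $n$.

\begin{thm}[Low-degree hardness]\label{thm:lower}
Fix $0<\lambda\le1/e$. Suppose $\rho^2K\le\lambda$, and let $D,\kappa\ge1$ satisfy
\begin{equation}\label{eq:Dcond}
\rho D^2=o(1),\qquad D^3\kappa=o\big(n(1-\sigma)^4\big).
\end{equation}
\begin{enumerate}
\item[(a)] If $\kappa_1,\kappa_2\le\kappa$ everywhere, then every $D$-local estimator has $\MSE(\Phi)\ge n-(e^{T(\lambda)}+o(1))K$.
\item[(b)] If $\kappa_1(X),\kappa_2(Y)\le\kappa$ with probability $1-o(1/n)$, then every $D$-local estimator has $\MSE(\Phi)\ge(1-o(1))n$.
\end{enumerate}
\end{thm}

\begin{cor}[Binary attributes]\label{cor:er}
Fix $\epsilon>0$. In the attributed Erd\H os--R\'enyi model, suppose that $K=(1+\ra^2)^m\ge n^\epsilon$ and that one of the following holds:
\begin{enumerate}
\item[(i)] $\qa=1/2$, \ $\ra\le1-n^{-\epsilon/10}$ and $(1+\ra)^m\le n^{-\epsilon}\min\{n,d\sqrt K\}$;
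\item[(ii)] $\qa\le1/2$, \ $\ra=o(\qa)$ and $K\le n^{-\epsilon}\min\{n^{2/3},d\}$.
\end{enumerate}
If $\rho^2K\ge1/e+\epsilon$, exact recovery is possible in time $\mathrm{poly}(n,m)$. If $\rho^2K\le1/e$, every $n^{\epsilon/10}$-local estimator has error at least $(1-o(1))n$.
\end{cor}

\begin{cor}[Seeds]\label{cor:seed}
Fix $\epsilon>0$ and $q\in(0,1/2]$, and let $n^{-1/3+\epsilon}\le\rho\le(\log n)^{-51}$. With $m\ge\rho^{-2}(2\log(1/\rho)-1+\epsilon)$ seeds, exact recovery is possible in polynomial time. With $m\le\rho^{-2}(2\log(1/\rho)-1)$ seeds, every $\rho^{-1/4}$-local estimator has error at least $(1-o(1))n$. Here the edges to the seeds count as attributes.
\end{cor}

Section~\ref{sec:ideas} reduces the theorems to five propositions, which are proved in Appendices~\ref{app:step}--\ref{app:lower}. The corollaries are proved in Appendix~\ref{app:cor}.

\begin{rem}[Interpretation of the conditions]
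Condition \eqref{eq:c1} places the threshold below $1/\mathrm{polylog}(n)$. Condition \eqref{eq:c2} says that no user has a far more informative attribute than the average. Condition \eqref{eq:c3} says that $K$ is not produced by coincidences too rare to be used. For nearly noiseless balanced labels, the conditions at the threshold say that $n\rho^2$, $d\rho$ and $1/\rho$ exceed a power of $\log n$. The first two requirements are statistically necessary up to logarithmic factors. The exponent $100$ is not optimized.
\end{rem}

\subsection{Proposed message passing algorithm}

By resampling entries of $B$ we may lower $\rho$, so assume $\rho^2K=\lambda$. Define
\[
w(x,y)=\ell(x,y)\,\one\{\ell(x,y)\le\Lambda,\ \kappa_1(x)\le NK,\ \kappa_2(y)\le NK\},\qquad W_{ik}=\frac{w(X_i,Y_k)}{n\sqrt K}.
\]
Fix constants $\delta\in(0,1)$, $M\ge1$ and integers $L\ge1$, $J\ge2L+2$. For $0\le t\le L$ put
\[
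\theta_t=(1-\delta)^2(J-2L+2t)(J-2L+2t-1)/J^2.
\]
With $G$ a standard Gaussian, set $\mu_0=\sqrt\lambda\,\theta_0$, $v_0=\theta_0$ and
\begin{equation}\label{eq:se}
\varphi_t(h)=\min\{M,e^{\mu_th/v_t}\},\quad
\mu_{t+1}=\sqrt\lambda\,\theta_{t+1}\E\varphi_t(\mu_t+\sqrt{v_t}G),\quad
v_{t+1}=\theta_{t+1}\E\varphi_t(\sqrt{v_t}G)^2 .
\end{equation}
Random colors prevent backtracking, as in color coding \cite{AYZ}.

\medskip\noindent\textbf{Algorithm 1 (message passing).}
\begin{enumerate}
\item Treat each vertex of each graph independently. Give it a \emph{color} in $[J]$, each with probability $(1-\delta)/J$, or place it in \emph{layer} $t\ge1$, with probability $\delta_t=\delta/(t(t+1))$.
\item For $t=0,\dots,L$ and each $\cC\subseteq[J]$ of size $2(L-t)$, form a matrix $S^{t,\cC}$. Its $(i,k)$ entry is zero unless $i\in G_1$ and $k\in G_2$ have distinct colors $g,g'\notin\cC$. In that case,
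\[
S^{0,\cC}_{ik}=W_{ik},\qquad S^{t,\cC}_{ik}=W_{ik}\,\varphi_{t-1}\big((AS^{t-1,\cC\cup\{g,g'\}}B)_{ik}\big)\quad(t\ge1).
\]
\item Return $S_0=S^{L,\emptyset}$.
\end{enumerate}

\subsection{Refinement algorithm for exact recovery}

Once the signal-to-noise ratio is a large constant, plain thresholding amplifies it, in the spirit of \cite{DL}. Fix a power of two $\Lambda'\in[1,2\Lambda]$ with
\begin{equation}\label{eq:level}
\E_P[w\one\{w\le\Lambda'\}]\ge K/4,\qquad \E_P[w\one\{\Lambda'/2<w\le\Lambda'\}]\ge K/(4\log n).
\end{equation}
To find it, take the smallest power of two with the first property. By \eqref{eq:wmean} below, the dyadic ranges from this one upward contribute at least $0.7K$ to $\E_Pw$. There are at most $\log_2n$ of them, so one has the second property. Put $\tau_0=\mu_L/2$, $\tau_t=\sqrt\lambda\,\delta_t^2/32$ for $t\ge1$, and $t_*=\lfloor\log n\rfloor$.

\medskip\noindent\textbf{Algorithm 2 (refinement).}
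\begin{enumerate}
\item For $t=0,\dots,t_*-1$, form $S_{t+1}$. Its $(i,k)$ entry is $W_{ik}$ if $i$ and $k$ lie in layer $t+1$, $w(X_i,Y_k)\le\Lambda'$ and $(AS_tB)_{ik}\ge\tau_t/2$. It is zero otherwise.
\item List the pairs with $(S_{t_*})_{ik}>0$ and $w(X_i,Y_k)>\Lambda'/2$. Delete every pair that shares a row or column with another listed pair. Call the resulting partial matching $\cM$.
\item Repeat $\lceil\log_2n\rceil+2$ times: replace $\cM$ by a permutation $\pi$ maximizing $\sum_i\sum_{(j,l)\in\cM}A_{ij}B_{\pi(i)l}$. Return $\cM$.
\end{enumerate}

\begin{rem}[Complexity]
The two algorithms perform $O(2^J+\log n)$ matrix products and linear assignments. Each costs $O(n^3)$.
\end{rem}

\section{Main Ideas in Establishing the Threshold}\label{sec:ideas}

Algorithms 1 and 2 do not use the names of the vertices, and our analysis allows arbitrary tie-breaking. We therefore analyze them with $\Pi^*$ equal to the identity. A pair $(i,k)$ is \emph{correct} if $i=k$ and \emph{wrong} otherwise.

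\subsection{Growth of the signal}

Propositions~\ref{prop:se}--\ref{prop:refine} assume \eqref{eq:c1}--\eqref{eq:c3} and $\rho^2K=\lambda$ for a constant $\lambda>0$. Write $\mu(S)=\rho\tr S$ and $v(S)=\|S\|_F^2$. Call a partial matching \emph{useful} if it has at least $N^{90}\max\{K,\sqrt K/q\}$ pairs and at least half of them are correct.

\begin{prop}[State evolution]\label{prop:se}
The output of Algorithm 1 satisfies $\mu(S_0)\to\mu_L$ and $v(S_0)\to v_L$ in probability.
\end{prop}

\begin{prop}\label{prop:prune}
For every $\eta>0$ there is $x^*=x^*(\lambda,\delta,\eta)$ such that, if $\mu_L^2/v_L\ge x^*$, then Step 2 of Algorithm 2 yields a useful matching with probability at least $1-\eta-o(1)$.
\end{prop}

\begin{prop}\label{prop:refine}
With probability $1-o(1)$, Step 3 of Algorithm 2 returns $\Pi^*$ from every useful matching.
\end{prop}

\subsection{First and second moments of local scores}

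Averaging an estimator over independent relabelings of the two graphs preserves locality and does not increase its error. So we may assume that $\Phi$ commutes with relabelings, and again take $\Pi^*$ to be the identity.

The singular value decomposition gives orthonormal bases $(\phi_s)$ and $(\psi_s)$ for the marginals of $P$, with $\phi_0=\psi_0=1$ and
\[
\E_P[\phi_s(X)\psi_t(Y)]=\sigma_s\one\{s=t\},\qquad\sigma_0=1,\qquad 0\le\sigma_s\le\sigma\ \ (s\ge1),\qquad\sum_s\sigma_s^2=K.
\]
We set $\sigma_s=0$ if $s$ indexes only one of the bases.

A \emph{marked graph} is a simple graph with a basis index $s_u$, called the mark, at each vertex $u$. Its weight is $\wt(R)=\rho^{|E(R)|}\prod_u\sigma_{s_u}$. A \emph{pattern} is a rooted marked graph $H$ with $k(H)\le D$ non-root vertices, none of which is both isolated and marked $0$. For a copy of a pattern on vertices of $[n]$, let $\chi_H=\prod_u\phi_{s_u}(X_u)\prod_{e}A_e$. Define $\chi'_H$ in the same way from $\psi$, $Y$ and $B$. Expanding in these monomials gives
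\begin{equation}\label{eq:expand}
\Phi_{ik}=\sum_{H,H'}n^{-(k(H)+k(H'))/2}\,c(H,H')\,\chi_H\chi'_{H'} .
\end{equation}
The sum runs over copies of patterns rooted at $i$ and $k$, and $c$ depends only on isomorphism types. We set $c=0$ when either argument is not a pattern.

Components that occur in both $H$ and $H'$ away from the roots reveal that the graphs are correlated, and they can make $\E\Phi_{11}$ enormous. We absorb them into new coefficients,
\begin{equation}\label{eq:ctilde}
\tilde c(H,H')=\sum_{f\ge0}\frac1{f!}\sum_{R\text{ marked graph on }[f]}\wt(R)\,c(H\sqcup R,H'\sqcup R).
\end{equation}
Let $\omega=2/(1-\sigma^2)$, and let $\cp(H,H')$ count the components of $H$ and of $H'$ that contain no root. Define a norm by summing over isomorphism types:
\[
\|c\|^2=\sum_{H,H'}\omega^{-\cp(H,H')}\frac{c(H,H')^2}{\aut(H)\aut(H')}.
\]
The next two propositions assume \eqref{eq:Dcond}, $\kappa_1,\kappa_2\le\kappa$, and $\rho^2K\le\lambda+o(1/D)$ with $\lambda\le1/e$. The error terms are uniform in $\Phi$.

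\begin{prop}[Mean for a correct pair]\label{prop:mean}
$(\E\Phi_{11})^2\le(e^{T(\lambda)}+o(1))K\,\|\tilde c\|^2$.
\end{prop}

\begin{prop}[Second moment for a wrong pair]\label{prop:second}
$\E\Phi_{12}^2\ge(1-o(1))\|\tilde c\|^2$.
\end{prop}

\subsection{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $\delta$ with $\lambda'=(1-\delta)^2\lambda>1/e$, and fix $\eta>0$. For fixed $L$, let $M,J\to\infty$ in \eqref{eq:se}. Since $(\E e^{x+\sqrt xG})^2/\E e^{2\sqrt xG}=e^x$, the ratio $\mu_t^2/v_t$ tends to $x_t$, where $x_0=\lambda'$ and $x_{t+1}=\lambda'e^{x_t}$. This sequence diverges because $x_{t+1}\ge e\lambda'x_t$. So we can choose $L$, and then $M$ and $J$, with $\mu_L^2/v_L\ge x^*$.

By Propositions~\ref{prop:prune} and~\ref{prop:refine}, the algorithms fail with probability at most $\eta+o(1)$. Finally, let $\eta\to0$ slowly enough that this bound tends to $0$ and $2^J\le\log n$.
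\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By symmetry, $\MSE(\Phi)\ge n-2n\E\Phi_{11}+n(n-1)\E\Phi_{12}^2$. Insert Propositions~\ref{prop:mean} and~\ref{prop:second} and minimize over $\|\tilde c\|$. This proves (a), even when $\rho^2K\le\lambda+o(1/D)$.

For (b), call $x$ regular if $\kappa_1(x)\le\kappa$, and define regular $y$ likewise. With probability $1-o(1)$, all $2n$ attributes are regular. Conditioning on this event replaces $P$ by its restriction $P'$ to regular pairs. So it suffices to apply (a) to $P'$.

For regular $x$, Cauchy--Schwarz gives $P(Y\text{ irregular}\mid X=x)\le\eta:=\sqrt{\kappa/n}$. The same holds with the sides exchanged. It follows that the parameters of $P'$ satisfy $K'\le K/(1-\eta)^2$ and $\kappa'\le2\kappa$. By \eqref{eq:Dcond}, $\eta=o(1/D)$ and $K'=o(n)$.

To bound $\sigma'$, use the formula $1-\sigma=\min_{f,g}\E_P(f(X)-g(Y))^2/(\Var f+\Var g)$. Take a centered minimizing pair for $P'$ and extend it by zero. This gives $1-\sigma\le1-\sigma'+2\eta$, so $1-\sigma'\ge(1-\sigma)/2$. Thus (a) applies.
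\end{proof}

\begin{rem}[The constant in (a) is attained]
For $\lambda\le1/e$, the sequence $x_t$ converges to $T(\lambda')$. Under \eqref{eq:c1}--\eqref{eq:c3}, Proposition~\ref{prop:se} shows that a suitable multiple of $S_0$ has squared error $n-(\mu_L^2/v_L+o(1))K/\lambda$ in probability. The coefficient of $K$ can be made arbitrarily close to $T(\lambda)/\lambda=e^{T(\lambda)}$.
\end{rem}

\appendices
\section{One Round of Message Passing}\label{app:step}

In this appendix and the next, we condition on the colors and layers, take $n$ large, and write $\nu=N^{-40}$. Conditions \eqref{eq:c2} and \eqref{eq:c3} give
\begin{equation}\label{eq:wmean}
\E_Pw=\E_Qw^2=(1-o(1))K.
\end{equation}
Since $\E_Qw^2\le\Lambda$, it follows that $n\ge N^{100}K/2$ and $d\ge N^{100}\sqrt K/2$.

For every $x$ we have $\E w(x,Y)\le1$ and $\E w(x,Y)^2\le NK$, and likewise for every $y$. Consider wrong pairs $(i,k)$ and $(i',k')$ that have a user in common. If they involve three users, integrate out the one not in $\{i,k\}$. If they involve two, use $w\le\Lambda$. Summing over all such pairs,
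\begin{equation}\label{eq:overlap}
\sum\E[W_{ik}^2W_{i'k'}^2]\le C\Big(\frac Nn+\frac{\Lambda^2}{n^2K}\Big)\le N^{-90}.
\end{equation}
In particular, the sum of $W_{ik}^2$ over any fixed set of wrong pairs has variance at most $N^{-90}$. So does any conditional expectation of that sum.

Fix sets $U,U'\subseteq[n]$. Let $\cF$ be generated by the attributes and edges of $G_1$ inside $U$ and those of $G_2$ inside $U'$. Let $\bar A$ be $A$ with all entries outside $U\times U$ set to zero, and define $\bar B$ from $U'$ in the same way.

Call a matrix $S$ \emph{admissible} if it is $\cF$-measurable, is supported on $U\times U'$, and satisfies $0\le S\le MW$ entrywise. A \emph{target} is a pair $(i,k)$ with $i\notin U$ and $k\notin U'$. The edges at a wrong target need not be independent of $\cF$, because $i$ may lie in $U'$ and $k$ may lie in $U$. Put $\bar W_{ik}=\E[W_{ik}^2\mid\cF]$ for wrong targets, and $\bar W_{ik}=0$ for other pairs.

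\begin{lem}\label{lem:good}
With probability $1-o(1)$, we have $\tr W\le2\sqrt K$, and the following $\cF$-measurable conditions hold simultaneously for any $O(\log n)$ given choices of $(U,U')$.
\begin{enumerate}
\item[(a)] $\|\bar A\|^2,\|\bar B\|^2\le CnN$, in operator norm.
\item[(b)] Every admissible $S$ has $\|S\|\le\nu$ and entries at most $MN^{-100}q$. Its rows and columns have squared norm at most $\nu^2q$.
\item[(c)] $\bar W_{ik}\le N^2K/n^2$ for all $i,k$, and $\sum_{i,k}\bar W_{ik}\le2$.
\item[(d)] All sums $\sum_k\bar W_{ik}(1+\bar A_{kl}^2)$ and $\sum_i\bar W_{ik}(1+\bar B_{ij}^2)$ are at most $\Gamma:=C(N+N^3K/d)/n$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the matrix Bernstein inequality \cite{Tropp}. It bounds $\|A\|$ and $\|B\|$ by $C(\sqrt{n\log n}+q^{-1/2}\log n)$ with probability $1-n^{-10}$.

We use the following Chernoff bound. A sum of independent variables in $[0,b]$ with total mean at most $a$ is at most $2a+Cb\log n$, with probability $1-n^{-10}$. This gives the bound on $\tr W$. It also shows that the rows and columns of $(w(X_i,Y_k))$ have sums at most $3n$, and sums of squares at most $C(nNK+\Lambda^2\log n)$. Hence $\|S\|\le3M/\sqrt K$. Part (b) follows from $d\ge N^{100}$, $\Lambda\le N^{-100}d\sqrt K$ and $\Lambda\le N^{-100}n$.

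By \eqref{eq:c2}, with probability $1-o(1)$ all attributes satisfy $\kappa_1,\kappa_2\le NK$. Suppose $i\in U'$ and $k\in U$. Then
\[
n^2K\,\bar W_{ik}=\E_{(x,y)\sim Q}\big[\ell(x,Y_i)\,w(x,y)^2\,\ell(X_k,y)\big]\le\sqrt{\kappa_2(Y_i)}\cdot NK\cdot\sqrt{\kappa_1(X_k)}\le N^2K^2,
\]
because the kernel $w^2$ has operator norm at most $NK$ by Schur's test. In the other cases, one or both factors $\ell$ are replaced by $1$. The bound on $\sum\bar W_{ik}$ follows from \eqref{eq:overlap} and Chebyshev's inequality. This proves (c).

For (d), fix $i,l$ and condition on a value of $Y_i$ with $\kappa_2(Y_i)\le NK$. The variables $\bar W_{ik}(1+\bar A_{kl}^2)\one\{\kappa_1(X_k)\le NK\}$ are independent over $k$. Their total mean is at most $2N/n$, and each is at most $2N^2K/(n^2q)$. Apply the Chernoff bound. The other sums are symmetric.
\end{proof}

Let $\xi,\zeta$ be independent vectors of independent standardized Bernoulli$(q)$ variables.

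\begin{lem}\label{lem:clean}
Let $S$ be a fixed matrix obeying the bounds in Lemma~\ref{lem:good}(b), and let $Z=\xi^{\mathsf T}S\zeta$ and $v=v(S)$. Then $\E Z^2=v$ and $\E Z^4\le3v^2+13\nu^2v$. If $v\to v_\infty\in(0,\infty)$, then $Z$ converges in law to $\sqrt{v_\infty}\,G$.
\end{lem}

\begin{proof}
We have $\E\|S\zeta\|^2=v$. The entries of $\zeta$ have fourth moment at most $1/q$, so
\begin{align*}
\Var\|S\zeta\|^2&\le2\|S^{\mathsf T}S\|_F^2+q^{-1}\textstyle\sum_l\|S_{\cdot l}\|^4\le3\nu^2v,\\
q^{-1}\textstyle\sum_j\E(S\zeta)_j^4&\le3q^{-1}\textstyle\sum_j\|S_{j\cdot}\|^4+q^{-2}\sum_{j,l}S_{jl}^4\le4\nu^2v.
\end{align*}
Given $\zeta$, the variable $Z$ is a sum of independent terms. Its conditional fourth moment is at most $3\|S\zeta\|^4+q^{-1}\sum_j(S\zeta)_j^4$. This gives the moment bound, and Lyapunov's theorem gives the limit.
\end{proof}

\begin{lem}\label{lem:step}
Let $S$ be admissible, with $\mu=\mu(S)$ and $v=v(S)$. Condition on $\cF$, and assume (a)--(d) of Lemma~\ref{lem:good}. For each target we can write
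\[
(ASB)_{ik}=\mu\one\{i=k\}+Z_{ik}+r_{ik}+r'_{ik},
\]
where the terms on the right are jointly independent of $(X_i,Y_k)$ and $Z_{ik}$ has the law of $\xi^{\mathsf T}S\zeta$. Moreover, $r'_{ii}=0$, $|r'_{ik}|\le\nu$, and
\[
\E[r_{ii}^2\mid\cF]\le\nu(v+\mu),\qquad\sum_{i\ne k}\bar W_{ik}\,\E[r_{ik}^2\mid\cF]\le\nu v .
\]
\end{lem}

\begin{proof}
Edges and attributes remain independent given $\cF$, which gives the independence claim.

\emph{Correct targets.} Here $i\notin U\cup U'$, so the edges at $i$ are independent of $\cF$. Write $A_{ij}=\xi_j$ and $B_{ij}=\zeta_j+f_j$, where $f_j$ is $\xi_j-\zeta_j$ with probability $\rho$ and $0$ otherwise. The sum $\sum_{j\ne l}S_{jl}\xi_jf_l$ has second moment at most $4\rho v$. The sum $\sum_jS_{jj}\xi_jf_j$ has mean $\mu$ and variance at most $(2\rho/q)\sum_jS_{jj}^2\le2MN^{-100}\mu$. The claim follows because $\rho\le CN^{-50}$.

\emph{Wrong targets.} For $j\in U$, the entry $A_{ij}$ is an independent draw unless $i,j\in U'$. In that case it copies $B_{ij}$ with probability $\rho$. The entries $B_{kl}$ with $l\in U'$ behave symmetrically. We can therefore write
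\[
A_{ij}=\rho\bar B_{ij}+\xi_j+e_j,\qquad B_{kl}=\rho\bar A_{kl}+\zeta_l+f_l .
\]
Here $e_j$ and $f_l$ are centered and $O(q^{-1/2})$, with variances at most $2\rho(1+\bar B_{ij}^2)$ and $2\rho(1+\bar A_{kl}^2)$.

The blocks $(\xi_j,e_j)$ and $(\zeta_l,f_l)$ are independent, with one exception. The blocks $j=k$ and $l=i$ both concern the pair $\{i,k\}$, and for them we use the coupling from the case of correct targets. The vectors $\xi$ and $\zeta$ are still independent.

Expand $(ASB)_{ik}$ and put $Z_{ik}=\xi^{\mathsf T}S\zeta$. Let $r'_{ik}$ be the $(j,l)=(k,i)$ summand of $e^{\mathsf T}S(\zeta+f)+\xi^{\mathsf T}Sf$. Its absolute value is at most $\nu$ by (b). Within each of these two bilinear forms, the remaining summands are orthogonal. The rest of the expansion, $r_{ik}$, therefore satisfies
\begin{align*}
\E[r_{ik}^2\mid\cF]\le C\Big[&\rho^4(\bar BS\bar A)_{ik}^2+\rho^2\sum_l(\bar BS)_{il}^2(1+\bar A_{kl}^2)+\rho^2\sum_j(S\bar A)_{jk}^2(1+\bar B_{ij}^2)\\
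&+\rho\sum_{j,l}S_{jl}^2(1+\bar B_{ij}^2)(1+\bar A_{kl}^2)\Big].
\end{align*}
Multiply by $\bar W_{ik}$ and sum over $i,k$. By (a) and (c), the first term contributes at most $C\rho^4N^4Kv\le CN^{-96}v$. By (a) and (d), each other term contributes at most $C\rho\Gamma nNv\le CN^{-48}v$.
\end{proof}

\section{Proofs of Propositions~\ref{prop:se}--\ref{prop:refine}}

\subsection{Proof of Proposition~\ref{prop:se}}

We show by induction on $t$ that $\mu(S^{t,\cC})\to\mu_t$ and $v(S^{t,\cC})\to v_t$ in probability. The base case is the argument below with $\varphi=1$.

Put $p=(1-\delta)/J$. The matrix $S^{t+1,\cC}$ consists of $\theta_{t+1}/p^2$ blocks $V\times V'$, one for each pair of distinct colors $g,g'\notin\cC$. With high probability, $|V|$ and $|V'|$ are $(p+o(1))n$, and $|V\cap V'|=(p^2+o(1))n$.

Fix a block. Let $U,U'$ be the vertices of the two graphs with a color outside $\cC\cup\{g,g'\}$. Then $S=S^{t,\cC\cup\{g,g'\}}$ is admissible, and the pairs of the block are targets. Write $h=ASB$ and $\varphi=\varphi_t$, which is bounded and Lipschitz.

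Given $\cF$, the terms of $\rho\sum_{i\in V\cap V'}W_{ii}\varphi(h_{ii})$ are independent and uniformly $o(1)$. By \eqref{eq:wmean} and Lemmas~\ref{lem:clean} and~\ref{lem:step}, the sum converges to $\sqrt\lambda\,p^2\,\E\varphi(\mu_t+\sqrt{v_t}G)$.

Correct pairs contribute at most $2M^2\Lambda/n=o(1)$ to the squared Frobenius norm. Wrong pairs contribute $\Sigma=\sum W_{ik}^2\varphi(h_{ik})^2$. By \eqref{eq:wmean} and \eqref{eq:overlap}, the sum of $\bar W_{ik}$ over the block tends to $p^2$. The two lemmas and Cauchy--Schwarz then give $\E[\Sigma\mid\cF]\to p^2\,\E\varphi(\sqrt{v_t}G)^2$.

It remains to bound the conditional variance of $\Sigma$. If $i,k,i',k'$ are distinct, then $h_{ik}$ and $h_{i'k'}$ are conditionally dependent only through the pairs $\{i,k'\}$ and $\{i',k\}$. Their joint law is within total variation $2\rho$ of a product law. So such terms contribute $O(\rho)(\sum\bar W_{ik})^2=o(1)$. All other terms contribute $o(1)$ in expectation, by \eqref{eq:overlap}. Summing over the blocks gives \eqref{eq:se}.\hfill$\square$

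\subsection{Proof of Proposition~\ref{prop:prune}}

Let $y_t=\max\{\bar ye^{-t},N^{11}\Lambda'/n\}$, where the constant $\bar y\le1/64$ is chosen below. We show by induction that
\begin{equation}\label{eq:ind}
\mu(S_t)\ge\tau_t,\qquad v(S_t)\le y_t\tau_t^2 .
\end{equation}
For $t=0$ this follows from Proposition~\ref{prop:se}, with $x^*=8/\bar y$.

Assume \eqref{eq:ind} for some $t<t_*$. Let $U,U'$ be the vertices that have a color or lie in a layer at most $t$. Then $S_t$ is admissible, and the pairs in layer $t+1$ are targets. Note that $\tau_t=\Omega(N^{-4})$, so $\nu\le\tau_t^2$ and $\nu\le\tau_t/32$.

\emph{Correct pairs.} By Lemma~\ref{lem:step} and Chebyshev's inequality, a correct pair misses the threshold $\tau_t/2$ with conditional probability at most $16y_t+8\nu/\tau_t\le1/2$. These events are conditionally independent of each other and of the attributes.

With high probability, for every $t<t_*$, at least $\delta_{t+1}^2n/2$ users lie in layer $t+1$ of both graphs. By \eqref{eq:level}, $\mu(S_{t+1})$ then has conditional mean at least $2\tau_{t+1}$. It is a sum of independent terms of size $O(N^{-100})$. So $\mu(S_{t+1})\ge\tau_{t+1}$ with probability $1-n^{-10}$. Correct pairs contribute at most $2\Lambda'/n$ to $v(S_{t+1})$, because $\tr W\le2\sqrt K$.

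\emph{Wrong pairs.} A wrong pair passes the threshold only if $|Z_{ik}|\ge\tau_t/6$ or $|r_{ik}|\ge\tau_t/6$. Apply Markov's inequality to $Z_{ik}^4$ and to $r_{ik}^2$. By Lemmas~\ref{lem:clean} and~\ref{lem:step}, wrong pairs contribute at most $C(y_t^2+\nu y_t)$ to $v(S_{t+1})$ in conditional mean, where $C$ is absolute. Outside an event of probability $\eta/(2(t+1)^2)$, their contribution is therefore at most
\begin{equation}\label{eq:wrong}
2C\eta^{-1}(t+1)^2(y_t^2+\nu y_t).
\end{equation}

Combining the two cases,
\[
v(S_{t+1})/\tau_{t+1}^2\le C_1(t+1)^{10}\big(y_t^2+\nu y_t+\Lambda'/n\big),
\]
where $C_1$ depends only on $\lambda,\delta,\eta$. Choose $\bar y$ so that $C_1(t+1)^{10}\bar ye^{-t}\le1/10$ for all $t$. Since $t+1\le N$ and $\Lambda'/n\le2N^{-100}$, each of the three terms is at most $y_t/10$. Their sum is at most $y_t/e\le y_{t+1}$. This completes the induction, with total failure probability at most $\eta+o(1)$.

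In the last round, $y_{t_*-1}=N^{11}\Lambda'/n\le\nu$, so \eqref{eq:wrong} is at most $N^{-26}\Lambda'/n$. Each listed pair contributes at least $\Lambda'^2/(4n^2K)$ to $v(S_{t_*})$. Hence at most $4N^{-26}nK/\Lambda'$ wrong pairs are listed.

By \eqref{eq:level}, each correct pair of the last layer is listed independently with probability at least $K/(8\Lambda'\log n)$. So at least $N^{-6}nK/\Lambda'$ correct pairs are listed with high probability. Each wrong pair causes the deletion of at most two correct ones. Since $nK/\Lambda'\ge\frac12N^{100}\max\{K,\sqrt K/q\}$, the resulting matching is useful.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:refine}}

For fixed partial matchings $\cM,\cM'$ of sizes $a,b$, let
\[
\Psi(\cM,\cM')=\sum_{(i,k)\in\cM}\ \sum_{(j,l)\in\cM'}A_{ij}B_{kl}.
\]
A term has mean $\rho$ if $\{i,j\}=\{k,l\}$ and $i\ne j$, and mean $0$ otherwise. Its absolute value is at most $1/q$, and its second moment is at most $1+\rho/q$.

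Each pair of users occurs in at most four terms. So the terms split into seven families, each consisting of independent variables. By Bernstein's inequality, $|\Psi-\E\Psi|\le C(\sqrt{ab(1+\rho/q)u}+u/q)$ with probability at least $1-14e^{-u}$. Take $u=4(a+b)\log n$ and apply a union bound. With high probability, for all $\cM,\cM'$,
\begin{equation}\label{eq:dev}
|\Psi-\E\Psi|\le\rho\big[ab/100+z(a+b)\big],\qquad z:=C\big(\rho^{-2}+(\rho q)^{-1}\big)\log n.
\end{equation}
When $\cM'$ is the identity, no union bound over $\cM'$ is needed, and $z(a+b)$ improves to $za$. A useful matching has size $b\gg z$, so also $n\gg z$.

Suppose one step starts from $\cM'$ and returns a permutation $\pi$ with $a$ errors. Let $\cM_{\rm w}$ be its set of wrong pairs, and let $\cM_{\rm c}$ be the correct pairs on the same users. Optimality gives $\Psi(\cM_{\rm c},\cM')\le\Psi(\cM_{\rm w},\cM')$. If $\cM'$ has $b_{\rm c}$ correct pairs, the mean of the left side exceeds that of the right side by at least $\rho a(b_{\rm c}-2)$.

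If $\cM'$ is useful and has size $b$, then \eqref{eq:dev} gives $a(b/2-2)\le ab/50+2z(a+b)$. Hence $a\le8z$.

Now let $\cM'$ be a permutation with $b\le8z$ errors. Write it as the identity, minus $b$ correct pairs, plus $b$ wrong pairs. Applying \eqref{eq:dev} to each part gives
\[
a(n-b-2)\le an/50+2za+ab/25+4z(a+b).
\]
Hence $a\le8zb/n\le b/2$. So every later step at least halves the number of errors.\hfill$\square$

\section{Moment Computations for Local Scores}\label{app:lower}

\subsection{Three counting facts}

The first fact turns the constraint that users are distinct into a small correction. Define $\gamma_{v,r}$ by $e^{-z}(1+z/n)^{n-v}=\sum_r\gamma_{v,r}z^r$.

\begin{lem}\label{lem:gamma}
For integers $0\le v\le\sqrt n/2$, we have $\gamma_{v,0}=1$, $|\gamma_{v,r}|\le en^{-r/2}$, and
\[
n^{-f}\binom{n-v}{f}=\sum_{r=0}^f\frac{\gamma_{v,r}}{(f-r)!}.
\]
\end{lem}

\begin{proof}
For the identity, multiply the series by $e^z$. For the bound, use $\log|1+u|\le\operatorname{Re}u+|u|^2/2$. On the circle $|z|=\sqrt n$, the function has modulus at most $\exp(v/\sqrt n+1/2)\le e$. Apply Cauchy's estimate.
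\end{proof}

The second fact is where $1/e$ enters. Fix $p$ distinguished vertices, called \emph{pins}. A \emph{bridge} is a connected marked graph on at most $D$ further vertices, together with a nonempty set of edges joining it to the pins. Bridges are taken up to isomorphisms that fix each pin. The weight $w_b$ of a bridge $b$ has a factor $\rho$ for each edge and a factor $\sigma_{s_u}$ for each vertex $u$ that is not a pin. Thus $w_b\le\rho$.

\begin{lem}\label{lem:bridge}
Uniformly for $p\le D+1$, we have $\prod_b(1-w_b^2)^{-1}\le\exp\big(p(T(\lambda)+o(1))\big)$.
\end{lem}

\begin{proof}
Consider bridges with $f$ further vertices. The markings fixed by a permutation $g$ of these vertices have total squared weight at most $K^{\mathrm{cyc}(g)}$, where $\mathrm{cyc}(g)$ is the number of cycles. Also $\sum_gK^{\mathrm{cyc}(g)}=K(K+1)\cdots(K+f-1)\le(K+D)^f$.

Every bridge contains a spanning tree of the further vertices and one edge to a pin. These can be chosen in $pf^{f-1}$ ways. Burnside's lemma gives
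\[
\sum_bw_b^2\le\sum_{f=1}^D\frac{(K+D)^f}{f!}\,pf^{f-1}\rho^{2f}(1+\rho^2)^{D^2+pD}\le(1+o(1))\,p\,T(\lambda),
\]
since $\rho^2(K+D)\le\lambda+o(1/D)$ and $\rho^2D^2=o(1)$. The claim follows because $w_b\le\rho=o(1)$.
\end{proof}

The third fact is the orbit--stabilizer theorem. Let $\mathcal L$ range over ordered lists of distinguished vertices in a pair $(H,H')$, and let $g$ be invariant under isomorphism. Then
\begin{equation}\label{eq:orbit}
\sum_{\text{types }(H,H',\mathcal L)}\frac{g(H,H',\mathcal L)}{\aut(H,H',\mathcal L)}=\sum_{\text{types }(H,H')}\frac1{\aut(H)\aut(H')}\sum_{\mathcal L}g(H,H',\mathcal L).
\end{equation}
The automorphisms on the left act separately on $H$ and $H'$ and fix every listed vertex.

\subsection{Proof of Proposition~\ref{prop:mean}}

For two copies rooted at $1$, the expectation $\E[\chi_H\chi'_{H'}]$ is $\wt(H)$ if $H=H'$ and $0$ otherwise. So $\E\Phi_{11}=\sum_fn^{-f}\binom{n-1}{f}\sum_R\wt(R)c(R,R)$, where $R$ is a marked graph on the root and $[f]$.

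Apply Lemma~\ref{lem:gamma}. In the $r$th term, declare the root and the first $r$ other vertices to be pins. Summing over the components that contain no pin turns $c$ into $\tilde c$. Therefore
\[
\E\Phi_{11}=\sum_{r=0}^D\gamma_{1,r}\sum_R\frac{\wt(R)}{\aut(R)}\,\tilde c(R,R).
\]
Here $R$ ranges over the types of marked graphs with $r+1$ fixed pins in which every component has a pin.

Such an $R$ is specified by the marks of the pins, the edges among the pins, and a multiset of bridges. Lemma~\ref{lem:bridge} gives
\[
\sum_R\wt(R)^2\le(1+o(1))\big((e^{T(\lambda)}+o(1))K\big)^{r+1}.
\]
Since $\cp(R,R)\le2r$, identity \eqref{eq:orbit} gives $\sum_R\tilde c(R,R)^2/\aut(R)^2\le(D\omega)^{2r}\|\tilde c\|^2$. By Cauchy--Schwarz,
\[
|\E\Phi_{11}|\le\sqrt{(e^{T(\lambda)}+o(1))K}\,\|\tilde c\|\Big(1+e\sum_{r\ge1}(3KD^2\omega^2/n)^{r/2}\Big).
\]
The last factor is $1+o(1)$, by \eqref{eq:Dcond} and $K\le\kappa$.\hfill$\square$

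\subsection{Proof of Proposition~\ref{prop:second}}

\emph{\textbf{Step 1: test functions.}}
The pair $(A_e,B_e)$ has density $1+\rho A_eB_e\ge1-\rho$ with respect to the product of its marginals. Put
\[
A^*_e=\frac{A_e}{1+\rho A_eB_e},\qquad\phi^*_s=\frac{\phi_s(X)-\sigma_s\psi_s(Y)}{1-\sigma_s^2}\quad(s\ge1),
\]
and define $B_e^*$ and $\psi_s^*$ symmetrically.

Then $\E[A^*_eA_e]=1$ and $\E(A_e^*)^2\le1/(1-\rho)$, and $A^*_e$ is orthogonal to $1$, $B_e$ and $A_eB_e$. Likewise $\E[\phi^*_s\phi_t]=\one\{s=t\}$ and $\E[\phi_s^*\psi_t]=0$ for all $t\ge0$. The functions $\phi^*_s$ are mutually orthogonal, with second moments at most $\omega/2$.

Let $F,F'$ be vertex-disjoint copies of patterns, rooted at $1$ and $2$. For $u\in F$ with mark $s$, put $\theta_u=\phi^*_s(X_u,Y_u)$ if $u$ is an isolated non-root vertex, and $\theta_u=\phi_s(X_u)$ otherwise. For $u\in F'$ use $\psi^*_s$ and $\psi_s$. Define
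\[
\Theta_{F,F'}=\prod_{e\in F}A_e^*\prod_{e\in F'}B_e^*\prod_{u\in F\cup F'}\theta_u,\qquad a(F,F')=n^{(k(F)+k(F'))/2}\,\E[\Phi_{12}\Theta_{F,F'}].
\]
By symmetry, $a$ depends only on the types of $F$ and $F'$.

The starred functions are centered, so test functions with different unmarked graphs $F\cup F'$ are orthogonal. Given this graph, there are at most $2^{\cp(F,F')}$ ways to divide its components between $F$ and $F'$. For each division, different markings give orthogonal functions. Their second moments are at most $(1-\rho)^{-D(D+1)}(\omega/2)^{\cp(F,F')}$.

Apply Bessel's inequality to each division and average over the divisions. A pair of types has $(1-o(1))n^{k(F)+k(F')}/(\aut(F)\aut(F'))$ disjoint copies, and $\rho D^2=o(1)$. We obtain
\begin{equation}\label{eq:bessel}
\E\Phi_{12}^2\ge(1-o(1))\|a\|^2 .
\end{equation}
It remains to show that $\|a-\tilde c\|=o(\|\tilde c\|)$.

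\emph{\textbf{Step 2: an exact formula for $a$.}}
Fix $F,F'$, with $v$ vertices in total. Consider a term of \eqref{eq:expand} with $\E[\chi_H\chi'_{H'}\Theta_{F,F'}]\ne0$. The expectation factorizes over users and pairs of users, as follows.
\begin{itemize}
\item We must have $E(H)=E(F)\cup R$ and $E(H')=E(F')\cup R$, for one edge set $R$ disjoint from $E(F)\cup E(F')$. The edges contribute $\rho^{|R|}$.
\item A user outside $F\cup F'$ lies in both of $H,H'$ or in neither. In the first case call it \emph{free}. It has the same mark $s$ in both, and contributes $\sigma_s$.
\item Every user of $F$ lies in $H$. For an isolated non-root vertex, this is because $\E[\phi_s^*\psi_t]=0$. If the user is not in $H'$, it keeps its mark and contributes $1$. The same holds with the sides exchanged.
\item Let $O$ be the set of users of $F\cup F'$ that lie in both $H$ and $H'$. A user $u\in O$ with marks $s,t$ in $H,H'$ contributes $\E[\theta_u\phi_s\psi_t]$.
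\end{itemize}
With $f$ free users, $k(H)+k(H')=k(F)+k(F')+|O|+2f$. The free users can be chosen in $\binom{n-v}{f}$ ways.

Apply Lemma~\ref{lem:gamma}. In the $r$th term, declare $O$ and the first $r$ free vertices to be pins. The components of the common part that have no pin again turn $c$ into $\tilde c$. What is left is a set $R_0$ of edges among the pins, disjoint from $E(F)\cup E(F')$, and some number $r_b$ of bridges of each type $b$. Thus
\begin{gather*}
a(F,F')=\sum_O\sum_{r\ge0}n^{-|O|/2}\gamma_{v,r}\,\Sigma_r(F,F',O),\\
\Sigma_r(F,F',O)=\sum_{R_0,(r_b)}\rho^{|R_0|}\prod_b\frac{w_b^{r_b}}{r_b!\aut(b)^{r_b}}\;(\mathcal E\tilde c)(H,H').
\end{gather*}
Here $H$ and $H'$ are obtained from $F$ and $F'$ by adding the missing pins, $R_0$ and the bridges. The operator $\mathcal E$ sums over the marks $s,t$ of each pin $u$ with coefficient $\E[\theta_u\phi_s\psi_t]$, where $\theta_u=1$ for the $r$ free pins.

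Let $\Delta_{j,r}\tilde c$ be the part of $a$ with $|O|=j$ and the given $r$. Then $\Delta_{0,0}\tilde c=\tilde c$.

\emph{\textbf{Step 3: the other parts are small.}}
Let $p=j+r\ge1$. The pins are vertices of $H$, so $p\le D+1$. Apply Cauchy--Schwarz to the sum over $O$, bound that sum by the sum over ordered lists, and use \eqref{eq:orbit}. This gives
\begin{equation}\label{eq:unpin}
\|\Delta_{j,r}\tilde c\|^2\le e^2n^{-p}(2D+2)^j\sum_{\text{types }(F,F',O)}\omega^{-\cp(F,F')}\frac{\Sigma_r(F,F',O)^2}{\aut(F,F',O)}.
\end{equation}
Split the sum into $2^j$ groups, according to which positions of the list $O$ lie in $F$. Fix one group.

Let $m_b$ and $m_b'$ count the bridges of type $b$ already present in $F$ and $F'$, excluding any that contains a root. No pin lies in both $F$ and $F'$, so $m_bm_b'=0$. Also $\sum_b(m_b+m_b')\le2D$. With $\mathcal L$ the lists of pins in $H$ and $H'$,
\[
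\frac{\aut(H,H',\mathcal L)}{\aut(F,F',O)}=\prod_b\frac{(m_b+r_b)!\,(m'_b+r_b)!}{m_b!\,m_b'!}\aut(b)^{2r_b}.
\]
Cauchy--Schwarz therefore gives
\[
\frac{\Sigma_r(F,F',O)^2}{\aut(F,F',O)}\le\Big[(1+\rho^2)^{p^2}\prod_b\sum_{r_b\ge0}\binom{m_b+m_b'+r_b}{r_b}w_b^{2r_b}\Big]\sum_{R_0,(r_b)}\frac{(\mathcal E\tilde c)(H,H')^2}{\aut(H,H',\mathcal L)}.
\]
The inner series equals $(1-w_b^2)^{-1-m_b-m_b'}$. By Lemma~\ref{lem:bridge} and $T(\lambda)\le1$, the bracket is at most $2\cdot3^p$.

We now sum over the group, using three observations.
\begin{itemize}
\item The type of $(H,H',\mathcal L)$ determines $(F,F',O)$, $R_0$ and $(r_b)$, apart from the marks of the pins. Indeed, $R_0$ is the set of edges among the pins common to $H$ and $H'$. The number $r_b$ is the smaller of the multiplicities of $b$ in $H$ and $H'$.
\item On the marks of the pins, $\mathcal E$ has squared $\ell^2$ operator norm at most $(\omega^2\kappa)^p$. It is a tensor product over the pins, so consider one pin and $g=\sum g_{st}\phi_s\psi_t$. By Cauchy--Schwarz, $\E_P[g\mid X]$ and $\E_P[g\mid Y]$ have second moments at most $\kappa\sum g_{st}^2$. This handles the factors $\theta_u=1$, $\phi_s$ and $\psi_s$. The starred factors cost at most $\omega$ more in norm.
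\item Every component of $H$ or $H'$ either contains a pin or is a component of $F$ or $F'$. So $\cp(H,H')\le\cp(F,F')+2p$.
\end{itemize}
Neither the automorphism counts nor $\cp$ depends on the marks of the pins. So the group contributes to the sum in \eqref{eq:unpin} at most
\[
2(3\omega^4\kappa)^p\sum_{\text{types }(H,H',\mathcal L)}\omega^{-\cp(H,H')}\frac{\tilde c(H,H')^2}{\aut(H,H',\mathcal L)}\le2(3\omega^4\kappa)^p(D+1)^{2p}\|\tilde c\|^2,
\]
where the inequality is \eqref{eq:orbit}. Altogether,
\[
\|\Delta_{j,r}\tilde c\|^2\le2e^2\big(12(D+1)^3\omega^4\kappa/n\big)^{j+r}\|\tilde c\|^2 .
\]
The base is $o(1)$ by \eqref{eq:Dcond}. Summing over $j+r\ge1$ gives $\|a-\tilde c\|=o(\|\tilde c\|)$, and \eqref{eq:bessel} completes the proof.\hfill$\square$

\section{Binary Attributes and Seeds}\label{app:cor}

In terms of standardized attribute bits $x_s,y_s$,
\[
\ell(x,y)=\prod_{s=1}^m(1+\ra x_sy_s),\qquad\kappa_1(x)=\prod_{s=1}^m(1+\ra^2x_s^2),\qquad\sigma=\ra .
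\]
Suppose $\qa\le1/2$ and $\ra=o(\qa)$. Then $|\ra x_sy_s|=o(1)$ and $\ra^2x_s^2=o(1)$ uniformly. For fixed $u,p>0$, Taylor expansion gives $\E_Q\ell^{2+u}=K^{(2+u)(1+u)/2+o(1)}$ and $\E\kappa_1(X)^p=K^{p+o(1)}$. By Markov's inequality,
\begin{equation}\label{eq:tails}
\E_Q[\ell^2\one\{\ell>\Lambda\}]\le K^{1+o(1)}\big(K^{(3+u)/2}/\Lambda\big)^u,\qquad P(\kappa_1(X)>NK)\le K^{o(1)}N^{-p}.
\end{equation}
The same bound holds for $\kappa_2$.

\begin{proof}[Proof of Corollary~\ref{cor:er}]
Take $N=n^{\epsilon/200}$, so that \eqref{eq:c1} holds. In case (i), $\kappa_1=\kappa_2=K$ and $\ell\le(1+\ra)^m\le\Lambda$, which give \eqref{eq:c2} and \eqref{eq:c3}. In case (ii), $\Lambda\ge n^{\epsilon/2}K^{3/2}$. Both conditions then follow from \eqref{eq:tails} with $u=\epsilon/2$ and $p$ large. So Theorem~\ref{thm:upper} applies.

For the lower bound, take $D=n^{\epsilon/10}$ and $\kappa=NK$. In both cases $K\le n^{1-\epsilon}$ and $1-\sigma\ge n^{-\epsilon/10}$. Also $\rho\le n^{-\epsilon/2}$. So \eqref{eq:Dcond} holds and Theorem~\ref{thm:lower}(b) applies.
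\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seed}]
The edges among the seeds are independent of everything else, so we may condition on them. By discarding seeds, assume in the first claim that $m=\lceil\rho^{-2}(2\log(1/\rho)-1+\epsilon)\rceil$. In both claims we then have $\log K=m\rho^2+o(1)$.

Take $N=\log n$. By Hoeffding's inequality, with probability $1-n^{-2}$,
\[
\log\kappa_1(X)\le m\rho^2+C\rho^2\sqrt{m\log n}=\log K+o(1).
\]
The same holds for $\kappa_2$, which gives \eqref{eq:c2}.

In the first claim, $\rho^2K\to e^{\epsilon-1}$. So \eqref{eq:c1} holds, $K^{3/2}=O(n^{1-3\epsilon})$ and $\Lambda=n^{1-o(1)}$. Condition \eqref{eq:c3} follows from \eqref{eq:tails} with $u=\epsilon$, and Theorem~\ref{thm:upper} applies.

In the second claim, $\rho^2K\le\rho^2e^{m\rho^2}\le1/e$. Condition \eqref{eq:Dcond} holds with $D=\rho^{-1/4}$ and $\kappa=K\log n$, so Theorem~\ref{thm:lower}(b) applies.
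\end{proof}

\end{document}
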